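# Stable disks with a simple boundary and decorated stable trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bipartite Boltzmann planar maps with large faces, of index $\alpha\in(1,2)$, and with a simple boundary of prescribed length have a universal scaling limit. In the dense phase $\alpha<3/2$ the limit is a new random metric space, and distances grow like the power $1/(2\alpha-1)$ of the perimeter. We deduce that dense maps with an unrestricted boundary converge to a stable tree of index $1/(\alpha-1/2)$ decorated with copies of this space. This answers a question of Sénizergues, Stefánsson and Stufler.

## 1 Introduction

In this paper we determine the large-scale geometry of random planar maps which have large faces and a long boundary. All maps are rooted and bipartite. The root face is the *boundary*, and its degree is the *perimeter*. The boundary is *simple* if it is a cycle or a single edge. Given non-negative numbers $\mathbf q=(q_j)_{j\ge1}$, the weight $w(\mathfrak m)$ of a map is the product of $q_{\deg(f)/2}$ over its inner faces.

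We work under the assumption of Le Gall and Miermont [LM]: for some $R>1$ and $\alpha\in(1,2)$, the numbers

$$p_0=\frac1R,\qquad p_j=\binom{2j-1}{j}q_jR^{j-1}\quad(j\ge1)$$

form a probability distribution with mean one, and $p_j\sim cj^{-1-\alpha}$. Such weights describe the gaskets of critical $O(n)$ loop models [BBG]. The phase $\alpha<3/2$ is called *dense*. In it, the number

$$\beta=\frac1{\alpha-1/2}$$

belongs to $(1,2)$.

Let $M_n$ be drawn proportionally to $w$ among maps of perimeter $2n$, and $\hat M_k$ among maps with a simple boundary of length $2k$. A map is viewed *at scale $m$* if distances are divided by $\sqrt{2m}$ and every vertex has mass $\mathfrak s(2m)^{-\alpha}$. Here $\mathfrak s=\mathfrak s_{\mathbf q}$ is the constant in Theorem 2.1. With a constant $c_*=c_*(\mathbf q)$ specified in Section 3.1, we set

$$m_k=\begin{cases}c_*k^{\beta}&\text{if }\alpha<3/2,\\ c_*k\log k&\text{if }\alpha=3/2,\\ c_*k&\text{if }\alpha>3/2.\end{cases}$$

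Our main results are as follows. Convergence is in distribution, in the Gromov–Hausdorff–Prokhorov sense, together with uniform convergence of the boundary curves.

- *Invariance principle for simple boundaries:* For every $\alpha\in(1,2)$, the map $\hat M_k$ at scale $m_k$ converges to a compact space $\mathcal B$ whose law depends only on $\alpha$. Its boundary is a simple closed curve. See Theorem 5.1.
- *Decorated stable trees as limits:* The map $M_n$ at scale $n$ converges to a compact space $\mathcal D$. For $\alpha<3/2$, this is the $\beta$-stable tree decorated by $\mathcal B$, with distance exponent $\beta/2$ and mass exponent $\alpha\beta$. See Theorem 6.1. For $\alpha\ge3/2$, it has the law of $\mathcal B$.
- *Enumeration:* The total weight of the maps with a simple boundary of length $2k$ is asymptotic to $c\,\hat r^{-k}m_k^{-\alpha-1/2}$ for constants $c,\hat r>0$. See Proposition 3.1.

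**Remark 1.1.** The exponents have a simple explanation. Cutting $M_n$ at the pinch points of its boundary yields a tree of components with simple boundaries. In the dense phase the largest ones have perimeter of order $n^{1/\beta}$. They should have the same order of diameter as $M_n$, which is $\sqrt n$. This suggests the distance exponent $\beta/2$. The construction in [SSS] requires this exponent to exceed $\beta-1$, which holds throughout the dense phase.

### 1.1 Relations to other work

Decorated stable trees were introduced by Sénizergues, Stefánsson and Stufler [SSS]. In their Section 7.3 they ask whether these spaces are scaling limits of face-weighted Boltzmann maps with a boundary, and identify the geometry of $\hat M_k$ as the missing ingredient. Stufler [St] has since obtained stable trees decorated by Brownian spheres from maps with weights on their blocks. In our model only faces are weighted, and the decorations have to be constructed.

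Curien, Miermont and Riera [CMR] proved that the maps without boundary converge to the stable carpet or gasket. Their theorem is our main input. The boundary of $M_n$, with its own graph distance, was studied by Richier [R] and by Kortchemski and Richier [KR], following Curien and Kortchemski [CK]. Richier also found the real singular expansion of the generating function of maps with a simple boundary. Budd and Curien [BC] constructed the local limit of $\hat M_k$.

Quadrangulations and triangulations with a simple boundary converge to the Brownian disk [GM, AHS, BCFS]. From [GM, BCFS] we take the plan of first extracting a component of random perimeter from $M_n$, and then fixing the perimeter. Fleurat [F] and Stufler [St] give other methods for passing from a random size to a fixed one. In those arguments the extracted part has the same limit as the whole map.

This is not available in the dense phase, where many components are macroscopic and their perimeters are $o(n)$. We show that the components and their perimeters can nevertheless be recovered from the limit, by a random covering argument in the spirit of [FFS]. To fix the perimeter, we resample a thin part of the map near the boundary point closest to a uniform vertex. The use of labelled encodings for simple boundaries goes back to Bouttier and Guitter [BG].

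### 1.2 Outline

Section 2 states the results we use. Section 3 describes the components of a map in terms of its encoding. In Section 4 we construct $\mathcal D$ and $\mathcal B$. Section 5 proves the invariance principle, and Section 6 identifies $\mathcal D$. The Appendix contains the enumeration.

### Notation

We write $\mathbb T=\mathbb R/\mathbb Z$, and $|M|$ for the number of vertices of a map $M$. We let $M^\circ$ denote $M$ with a uniform marked vertex $v_*$. Positive constants $c,C$ may change from line to line.

A *limit coupling* is obtained by passing to a subsequence along which all the tight quantities under discussion converge jointly, and applying Skorokhod's representation theorem. Converging spaces are then embedded in a common metric space.

## 2 Preliminaries

### 2.1 Mobiles and codes

We use labelled mobiles as in [LM, Section 3]. The weight of a mobile is the product of $q_{\deg(v)}$ over its black vertices. The total weight of all mobiles is $R$, and normalizing gives the law of a *Boltzmann mobile*.

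A *code* $\mathbf e$ is a finite walk with steps $\pm1$ in which every down step carries a mobile. The labels of this mobile are shifted so that its root has the value at which the step starts. The *labels* of $\mathbf e$ are the values of the walk and the labels of its mobiles. We use the following notation.

- $w(\mathbf e)$ is the product of the weights of the mobiles.
- $2J(\mathbf e)$ is the number of steps, and $V(\mathbf e)$ is the number of white vertices.
- $\|\mathbf e\|$ is the largest absolute difference between a label and the initial label.
- The *depth* is the initial label minus the smallest label.

The same notation applies to a single mobile, with $J=0$.

A *cyclic code* has a closed walk $(\ell_i)_{i\in\mathbb Z/2n\mathbb Z}$, considered up to an additive constant. List the white corners of its mobiles in cyclic contour order. Join each corner to its *successor*, the next corner whose label is smaller by one, or to an extra vertex $v_*$ if there is none. This is a weight-preserving bijection onto maps of perimeter $2n$ with a marked vertex [BDG, BM]. Up to a constant, labels are distances to $v_*$.

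The boundary vertex $x_i$ visited at time $i$ is the vertex of the first corner after time $i$ with label $\ell_i$, or $v_*$ if there is none. We regard time $i$ as an additional corner of $x_i$, never used as a successor. Labels decrease by at most one between consecutive corners. Following successors gives, for corners $a,a'$ with labels $L(a),L(a')$,

$$d(a,a')\le L(a)+L(a')-2\min_{[a,a']}L+2.\tag{2.1}$$

We need two standard consequences of the convergence of labelled forests [LM, Theorem 1]; see also [CMR]. Let $\theta_1,\theta_2,\dots$ be independent Boltzmann mobiles.

**(M1)** We have $\mathbb P(V(\theta_1)>x)\sim cx^{-1/\alpha}$ and $\mathbb P(\|\theta_1\|>x)\le Cx^{-2}$.

**(M2)** The points $(i/n,\,V(\theta_i)/n^\alpha,\,\mathrm{depth}(\theta_i)/\sqrt n)$, $i\le n$, converge to a Poisson process, homogeneous in the first coordinate. Its points have positive volume and depth, and depths above $x$ have intensity $cx^{-2}$. After removing the $j$ largest mobiles, both $\sum_{i\le n} V(\theta_i)/n^\alpha$ and $\max_{i\le n}\|\theta_i\|/\sqrt n$ tend to zero in probability as $n\to\infty$ and then $j\to\infty$.

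### 2.2 The topology

Let $\mathbb X$ be the set of isometry classes of tuples $(M,d,v_*,\partial,\Gamma,\mu)$. Here $(M,d,v_*)$ is a pointed compact metric space, $\partial$ and $\Gamma$ are non-empty compact subsets of $M\times\mathbb T$, and $\mu$ is a finite measure on $M\times\mathbb T$. Two tuples are compared by embedding the spaces in a common one, adding the distance between the points and the Hausdorff and Prokhorov distances between the other entries, and taking the infimum. This metric is complete and separable [Kh].

A marked map of perimeter $2n$, at a given scale, defines an element of $\mathbb X$. We let $\partial$ consist of the pairs $(x_i,i/2n)$. To obtain $\Gamma$, we add the pairs $(v,i/2n)$ with $v$ a vertex of the mobile on step $i$. The measure $\mu$ puts the mass of $v$ on this pair.

When the limit of $\partial$ is the graph of a continuous curve, convergence in $\mathbb X$ implies the convergence described in the introduction.

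### 2.3 Stable carpets and gaskets

We state the main theorem of [CMR] in the joint form in which it is proved there, together with their description of identified points.

**Theorem 2.1** ([CMR])**.** *Consider a pointed Boltzmann map without boundary conditioned to have $N$ vertices, and list the white vertices of its mobile in lexicographic order. There is a constant $\mathfrak s$ such that, on dividing distances by $(\mathfrak sN)^{1/(2\alpha)}$ and face degrees by $(\mathfrak sN)^{1/\alpha}$, the Łukasiewicz path, the label process and the distance function converge jointly to a triple $(X^{(\alpha)},Z,D^*)$ whose law depends only on $\alpha$.*

*Here $X^{(\alpha)}$ is an $\alpha$-stable excursion and $D^*$ is a continuous pseudo-metric on $[0,1]$. If $D^*(s,t)=0$, then $s$ and $t$ are identified in the looptree of $X^{(\alpha)}$, or $Z_s=Z_t$ is the minimum of $Z$ on one of the two cyclic arcs between them.*

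*The faces of $\mathcal S_\alpha=[0,1]/\{D^*=0\}$ correspond to the jumps of $X^{(\alpha)}$. The boundary of a face is traced by the first passage times through the levels crossed by the jump. It is a simple curve if $\alpha\ge3/2$.*

### 2.4 Stable trees and their decorations

Let $\beta\in(1,2)$. Let $T_n$ be a critical Bienaymé–Galton–Watson tree with offspring law $\nu$ on the even integers, $\nu(2k)\sim ck^{-1-\beta}$, conditioned to have $2n+1$ vertices. Its vertices receive the times $0,1/2n,\dots,1$ in lexicographic order.

The Łukasiewicz path, divided by a suitable $b_n=cn^{1/\beta}$, converges to the normalized excursion $X$ of the spectrally positive process with Laplace exponent $\lambda^\beta$ [D]. In a limit coupling, each jump time $v$ of $X$, with jump $\Delta_v$, corresponds to a vertex $v_n$ of outdegree asymptotic to $\Delta_vb_n$. We call these vertices *large*. The following are standard consequences of the path properties in [Ko, Proposition 2.10] and of fluctuation theory [B, Chapters VII–VIII].

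**(X1)** The set of times of the children of $v_n$ converges to the Cantor set $F_v=\{t\ge v:X_t=\inf_{[v,t]}X\ge X_{v-}\}$. Their empirical distribution function converges uniformly to a continuous function $\lambda_v$. On $F_v$, this function identifies only the two ends of each gap. Moreover

$$\Delta_v\lambda_v(t)=\lim_{\varepsilon\to0}\Gamma(1-1/\beta)\,\varepsilon^{1/\beta}\,\#\{\text{gaps of }F_v\cap[0,t]\text{ longer than }\varepsilon\}.\tag{2.2}$$

**(X2)** For vertices of outdegree $o(b_n)$, every limit of the set of times of their children has at most three points. The last common ancestor of two large vertices is large.

**(X3)** The limit $A_v$ of the set of times of $v_n$ and its ancestors has Hausdorff dimension at most $1-1/\beta$. Each of its gaps is the limit of the interval from a large ancestor to the next vertex on this ancestral line.

We recall the decorated tree of [SSS]. Start from a random rooted compact space with a probability measure for gluing and a finite mass measure. Take an independent copy for each jump time $v$. Multiply its distances by $\Delta_v$ to the *distance exponent*, and its mass by $\Delta_v$ to the *mass exponent*. Attach each subtree above $v$ at an independent point sampled from the gluing measure. The distance between two points is the sum of the distances crossed in the decorations on the path between them. By the *decorated $\beta$-stable tree* we mean the completion of the union of the decorations, with the sum of their mass measures.

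## 3 Construction in the discrete

### 3.1 The tree of components

Let $W_n$ be the total weight of maps of perimeter $2n$, and $\hat W_n$ that of those with a simple boundary, with $W_0=\hat W_0=1$. Set $W(x)=\sum W_nx^n$, $r=1/(4R)$ and $\hat r=rW(r)^2$. By [R, Section 2.2], there are numbers $R_u\in[0,R]$ and a random variable $\zeta$ with

$$W_n=\binom{2n}n\int_0^1R_u^n\,du,\qquad \mathbb P(\zeta=n)=\frac{W_nr^n}{W(r)}\sim c_\zeta n^{-\alpha-1/2}.\tag{3.1}$$

A map of positive perimeter consists of the component with a simple boundary which contains its root edge, and of an arbitrary map attached at each boundary corner of that component. With $g(s)=\mathbb E[s^\zeta]$, this gives

$$g(s)=\sum_{k\ge0}\nu(2k)\,(sg(s)^2)^k,\qquad \nu(2k):=\frac{\hat W_k\hat r^k}{W(r)}.\tag{3.2}$$

Iterating, $M_n$ is a discrete decorated tree [R, SSS]. The underlying tree $T_n$ has offspring law $\nu$ and is conditioned to have $2n+1$ vertices. Given $T_n$, the components are independent, and a vertex of outdegree $2k$ carries a copy of $\hat M_k$. The boundary step from time $i-1$ to time $i$ belongs to the component of the parent of the $i$-th non-root vertex of $T_n$.

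We take $c_*=1+2\mathbb E[\zeta]$ if $\alpha>3/2$ and $c_*=2c_\zeta$ if $\alpha=3/2$. The next result is proved in the Appendix.

**Proposition 3.1.** *We have $\nu(2k)\sim c\,m_k^{-\alpha-1/2}$, with $c=c_\zeta$ if $\alpha\ge3/2$. If $\alpha<3/2$, then $\nu$ has mean one.*

In the dense phase this reads $\nu(2k)\sim ck^{-1-\beta}$, so Section 2.4 applies. There we define $c_*$ by $b_n=2(n/c_*)^{1/\beta}$. Thus $2k=\Delta b_n$ is equivalent to $m_k=\Delta^\beta n$.

### 3.2 Pockets

A non-trivial interval $[i,j]$ of a code is a *pocket of level $l$* if $\ell_i=\ell_j=l$ and all labels in its mobiles exceed $l$. The walk is then at least $l$ on $[i,j]$. Viewed as cyclic codes, pockets with $2n$ steps encode the maps marked at their root vertex. Their total weight is therefore $W_n$.

The search which defines $x_i$ ends at $v_*$ or at the first corner of label $\ell_i$ in some mobile. Hence $x_i=x_j$ exactly when the two searches end at the same place, that is, when one of the two arcs between $i$ and $j$ is a pocket. No successor link enters a pocket, and those which leave it end at $x_i$. So a pocket encodes a submap attached at $x_i$, and deleting the pocket deletes this submap.

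If $v_*$ is not on the boundary, it lies in a unique component, called the *core*. The code of the core is obtained by deleting all maximal pockets. In particular, the boundary is then simple if and only if the code has no pocket. Every component is isometrically embedded in the map.

### 3.3 Replacing part of a code

**Lemma 3.2.** *Let $\mathbf{ab}$ and $\mathbf{ab}'$ be cyclic codes with a common initial part $\mathbf a$. Suppose that all labels of $\mathbf b$ and $\mathbf b'$ lie in an interval of length $\varepsilon\sqrt m$. Suppose also that each of $\mathbf b,\mathbf b'$ has at most $\varepsilon m^\alpha$ white vertices and at most a fraction $\varepsilon$ of the steps. Then, at scale $m$, the two maps are at distance at most $C(\varepsilon+m^{-1/2})$ in $\mathbb X$.*

*Proof.* Let $[l,l+b]$ be the interval. Call a corner of $\mathbf a$ *exposed* if its label is at most $l+b+1$, and all labels between it and one of the two ends of $\mathbf a$ are at least $l-1$. Let $S$ consist of the vertices of exposed corners, those of $\mathbf b$ or $\mathbf b'$, and $v_*$ if its label is at least $l-1$. By (2.1), $S$ has diameter at most $C(b+1)$ in each map.

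Consider a corner of $\mathbf a$ whose search for a successor reaches the end of $\mathbf a$. If its label is less than $l$, its successor is the same in both maps. Otherwise it is exposed, and its successor lies in $S$. The successors of corners of $\mathbf b$ and $\mathbf b'$ also lie in $S$. Hence every edge which is not common to both maps has both ends in $S$. Similarly, a boundary time in $\mathbf a$ gives the same vertex in both maps, or a vertex of $S$ in each.

Take a geodesic in one map between vertices common to both. Replacing the part between its first and last visits to $S$ gives a path in the other map, longer by at most $C(b+1)$. We match common vertices with themselves, and the two sets $S$ with each other. This correspondence has distortion at most $C(b+1)$. It moves times by at most $C\varepsilon$, and the unmatched rescaled mass is at most $C\varepsilon$. ∎

## 4 Construction in the continuous

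### 4.1 The stable disk

Consider an element of $\mathbb X$ in which $\partial$ is the graph of a continuous curve $\gamma$. The *label* of a point is its distance to $v_*$, and $\ell(t)$ is the label of $\gamma(t)$. The fibre $\{x:(x,t)\in\Gamma\}$ is called a *slice* if it differs from $\{\gamma(t)\}$. An arc $[s,t]$ of $\mathbb T$, with $s\ne t$, is a *pocket of level $l$* if $\ell(s)=\ell(t)=l$ and all fibres over $(s,t)$ have labels at least $l$.

**Proposition 4.1.** *At scale $n$, the map $M_n^\circ$ converges in distribution in $\mathbb X$ to an element $\mathcal D$ whose law depends only on $\alpha$. Almost surely:*

*(a) The set $\partial$ is the graph of a continuous curve $\gamma$, and the first marginal of $\mu$ has full support. The law of $\ell-\ell(0)$ is absolutely continuous with respect to that of a Brownian bridge. The minimum of $\ell$ is positive and attained at a single time $t_0$.*

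*(b) The slices carry $\mu$. In a limit coupling, each is the limit of one mobile. A slice at time $t$ has positive mass and contains a label smaller than $\ell(t)$. There is no slice at $t_0$, and $v_*$ lies in a slice at some time $t_*\neq t_0$.*

*(c) If $\gamma(s)=\gamma(t)$ with $s\ne t$, then one of the arcs between $s$ and $t$ is a pocket. For $\alpha\ge3/2$, the curve $\gamma$ is injective.*

*Proof.* Let $M_n^\bullet$ be drawn proportionally to $w$ among marked maps of perimeter $2n$. Their total weight is $W_n^\bullet=\binom{2n}nR^n$. The code of $M_n^\bullet$ is a uniform bridge with independent Boltzmann mobiles. We always view $M_n^\bullet$ at scale $n$.

*Step 1, averaging over the perimeter:* A face $f$ of a pointed map without boundary may be declared to be the boundary. Removing its black vertex splits the mobile into the mobiles of the corresponding code.

By Theorem 2.1, the elements of $\mathbb X$ obtained in this way from the largest faces converge jointly with their degrees. Indeed, suppose $f$ corresponds to a jump of size $\Delta$ at time $t$. The time assigned to the vertex $s\in[0,1]$ converges uniformly to $1\wedge\big((X^{(\alpha)}_t-\inf_{[t,s]}X^{(\alpha)})/\Delta\big)$ for $s\ge t$, and to $0$ for $s<t$. Here we use that the down steps of a uniform bridge are asymptotically evenly spread, with gaps of logarithmic length.

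Let $w^\bullet$ be the Boltzmann measure on pointed maps without boundary, and $e(\mathfrak m)$ the number of edges. Fix $\eta>0$. Moving the root gives

$$\sum_{m\le n\le(1+\eta)m}q_nW_n^\bullet\,\mathbb E[\Phi(M_n^\bullet)]=\int\sum_{f:\ m\le\deg(f)/2\le(1+\eta)m}\frac{\deg f}{2e(\mathfrak m)}\,\Phi(\mathfrak m,f)\,w^\bullet(d\mathfrak m),$$

where $\Phi(\mathfrak m,f)$ is averaged over the rootings on $f$. We have $q_nW_n^\bullet\sim cn^{-1-\alpha}$ and $w^\bullet(|\mathfrak m|=N)\sim cN^{-1-1/\alpha}$. Given $|\mathfrak m|=N$, the bounded ratio $N/e(\mathfrak m)$ converges in probability to $1/R$.

For $n$ in this range, $|M_n^\bullet|/m^\alpha$ is tight in $(0,\infty)$, and the number of faces of degree at least $m$ is tight. We may therefore cut off both quantities and apply dominated convergence in $N/m^\alpha$. It follows that the normalized mixture on the left converges, as $m\to\infty$, to a law $\mathcal L_\eta$ depending only on $\alpha$ and $\eta$. It is a reweighting of the law of $\mathcal S_\alpha$ with one face declared to be the boundary, rescaled to unit perimeter.

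*Step 2, fixing the perimeter:* Let $m\le n\le(1+\eta)m$ and $\delta>0$. By the local limit theorem, the first $2\lfloor(1-\delta)m\rfloor$ steps of the codes of $M_m^\bullet$ and $M_n^\bullet$ can be coupled to agree, with probability tending to one as $m\to\infty$ and then $\eta\to0$. For small $\delta$, Donsker's theorem and (M2) show that the remaining parts satisfy Lemma 3.2 with small $\varepsilon$, with probability close to one.

So the law of $M_m^\bullet$ is eventually close to $\mathcal L_\eta$, with an error which vanishes with $\eta$. These laws thus form a Cauchy sequence. Their limit equals $\mathcal L_\eta$ for every $\eta$.

*Step 3, removing the bias:* The law of $M_n^\circ$ has density proportional to $n^\alpha/|M_n^\bullet|$ with respect to that of $M_n^\bullet$. By (M1),

$$\mathbb P(|M_n^\bullet|\le\varepsilon n^\alpha)\le\mathbb P(V(\theta_1)\le\varepsilon n^\alpha)^n\le\exp(-c\varepsilon^{-1/\alpha}).$$

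The densities are uniformly integrable, so $M_n^\circ$ converges too.

*Step 4, properties:* It suffices to check these before removing the bias. Continuity, full support and (c) come from Theorem 2.1. By (M2) and (2.1), the slices are the limits of the large mobiles, and form a Poisson process independent of the bridge $\ell-\ell(0)$. Near its minimum a Brownian bridge behaves like a three-dimensional Bessel process, so $\int(\ell(t)-\min\ell)^{-2}dt=\infty$. Hence some slice reaches below $\min\ell$, which means that $\min\ell>0$. The remaining claims follow. ∎

In a limit coupling, the lengths of discrete pockets stay bounded away from the full circle. Otherwise their levels would tend to $\min\ell$ and their ends to $t_0$, so they would contain the mobile at $t_*$. Consequently, every limit of discrete pockets is a point or a pocket of $\mathcal D$.

### 4.2 No pockets are created in the limit

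The converse is more delicate. A discrete interval may fail to be a pocket only because of small mobiles, which the limit does not record.

For rational $u\in\mathbb T$, consider the rescaled levels of the pockets of $M_n^\circ$ having $\lfloor2nu\rfloor$ in their interior, together with the rescaled label at that time. Let $\mathcal R_u$ be the Hausdorff limit of this set in a limit coupling.

**Lemma 4.2.** *Let $\alpha<3/2$. Almost surely, $\mathcal R_u$ contains the level of every pocket of $\mathcal D$ which has $u$ in its interior.*

*Proof. Step 1, a renewal set:* Consider a two-sided simple random walk with $\ell_0=0$ and independent Boltzmann mobiles on its down steps. Let $I_h$ be the interval from the last visit to $-h$ before time $0$ to the first visit after it, with $I_0=\{0\}$. The pieces $I_h\setminus I_{h-1}$ are i.i.d. up to a shift of labels. Write $1-h-Y_h$ for the smallest mobile label in the $h$-th piece. For $h\ge1$, the interval $I_h$ is a pocket if and only if $h$ lies in the renewal set

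$$\mathcal R=\{h\ge0:\ j+Y_j\le h\text{ for all }1\le j\le h\}.$$

Let $2\Lambda_h$ be the length of $I_h$. Pockets whose walk visits their level only at the two ends have generating function $P=1-1/W$. Summing over these pockets and over the interior position of time $0$ gives, with $x=rs$,

$$\sum_{h\ge0}\mathbb E[s^{\Lambda_h};h\in\mathcal R]=1+2xP'(x)-P(x)\sim c(1-s)^{1/\beta-1}\qquad(s\uparrow1).$$

So the increments of the renewal set $\{\Lambda_h:h\in\mathcal R\}$ are finite and attracted to a stable law of index $1-1/\beta\in(0,1)$. By the Dynkin–Lamperti theorem [BGT, Section 8.6], this set meets $[\sqrt Ah^2,Ah^2]$ with probability tending to one as $h\to\infty$ and then $A\to\infty$. Since $\Lambda_h/h^2$ has a positive finite limit in law,

$$\lim_{A\to\infty}\limsup_{h\to\infty}\mathbb P(\mathcal R\cap[h,Ah]=\emptyset)=0.\tag{4.1}$$

*Step 2, approximate pockets:* Fix $0<y_1<y_2$ and $\delta>0$. Let $h_*$ be the first $h\ge y_1\sqrt{2n}$ such that $j+Y_j\le h+\varepsilon\sqrt n$ for all $j\le h$. This is a stopping time. If the renewal set built from the pieces after $h_*$ contains some $h'\ge\varepsilon\sqrt n$, then $h_*+h'\in\mathcal R$. By (4.1),

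$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mathbb P\big(h_*\le y_2\sqrt{2n},\ \ \mathcal R\cap[h_*,h_*+\delta\sqrt{2n}]=\emptyset\big)=0.\tag{4.2}$$

On a fixed proper arc around $u$, the code of $M_n^\circ$ has a uniformly integrable density with respect to the two-sided model. So (4.2) holds for $M_n^\circ$, centred at $\lfloor2nu\rfloor$, on the event that $I_{\lceil(y_2+\delta)\sqrt{2n}\rceil}$ lies in that arc.

*Step 3, conclusion:* Suppose that $\mathcal D$ has a pocket around $u$ of level $\ell(u)-y$, with $y>0$. This level exceeds $\min\ell$, as the minimum is unique. Choose rationals $y_1<y<y_2$ and $\delta$ with $\ell(u)-y_2-\delta>\min\ell$. Then the last event of Step 2 eventually holds for some proper arc with rational ends.

For small $\varepsilon$ and $h=\lfloor(y-\varepsilon/4)\sqrt{2n}\rfloor$, the interval $I_h$ eventually lies in a compact part of the interior of the pocket. The convergence of $\Gamma$ then gives $h_*\le h$. By (4.2), outside a null event, $\mathcal R_u$ meets $\ell(u)-[y_1,y_2+\delta]$. We conclude by shrinking this interval to $y$, since $\mathcal R_u$ is closed. ∎

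### 4.3 The components in the limit

**Lemma 4.3.** *In a limit coupling, let $F$ be the limit of the set of times of the steps of the core. Suppose that their empirical distribution function converges uniformly to a continuous function $\lambda$. Then the core, at scale $n$, converges to the element $\mathcal D|_F$ obtained by keeping only the fibres over $F$ and replacing each time $t$ by $\lambda(t)$.*

*Proof.* By Proposition 4.1(b), it suffices to show that the mobile converging to a slice at time $t$ eventually belongs to the core if $t\in F$, and eventually does not if $t\notin F$. The second claim is clear. Suppose that the mobile lies in a pocket for infinitely many $n$. The slice reaches strictly below $\ell(t)$, so the level of that pocket is bounded away from $\ell(t)$. The pocket then contains a fixed neighbourhood of $t$, and $t\notin F$. ∎

**Lemma 4.4.** *Let $\alpha<3/2$. In a limit coupling, almost surely:*

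*(i) The core is the component of a large vertex $v_n$.*

*(ii) For this vertex, $F_v$ is the set of times which are not interior to any pocket of $\mathcal D$.*

*(iii) The component of every large vertex has positive limiting mass.*

*Proof.* The limit $F$ of the times of the core contains every time which is not interior to a pocket of $\mathcal D$.

(i) For $\min\ell<l<\ell(t_*)$, consider the last time before $t_*$ at which $\ell=l$. A pocket with this time in its interior would have $t_*$ in its interior, which is impossible because $v_*$ has label zero. So $F$ is infinite, and (X2) gives the claim.

(ii) Suppose that a pocket of level $l$ has a point of $F_v$ in its interior. Then it contains infinitely many gaps of $F_v$. The local minima of $\ell$ have distinct values, so one of these gaps has its ends at a level $l'>l$. Let $u$ be a rational time in this gap. The gap is a limit of maximal discrete pockets, so $\min\mathcal R_u=l'$. This contradicts Lemma 4.2.

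(iii) The core contains the mobile at $t_*$. Consider another large vertex $v_n$, and let $P_n$ be the smallest pocket containing all steps of its component. These steps are exactly those of $P_n$ which lie in no smaller pocket. Let $l$ be the limiting level of $P_n$.

As in (ii), some gap of $F_v$ has a level $l'>l$. It is a limit of maximal proper subpockets of $P_n$. Take a rational $u$ in it. A discrete pocket around $u$ either lies in this subpocket or contains $P_n$. Hence $\mathcal R_u\cap(l,l')=\emptyset$.

Fix $l''\in(l,l')$. By Lemma 4.2, the excursion interval of $\ell$ above $l''$ around $u$ is not a pocket. So it carries a slice reaching strictly below $l''$. The corresponding mobile lies in $P_n$. For large $n$, a pocket containing this mobile has level below $l''$, hence contains $u$, hence contains $P_n$. The mobile therefore belongs to the component of $v_n$. ∎

Call an element of $\mathbb X$ *regular* if it has positive mass, $\partial$ is the graph of an injective continuous curve, and $\ell$ has a positive minimum attained at a single time, whose fibre is one point without mass.

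**Proposition 4.5.** *There is a regular random element $\mathcal B$ of $\mathbb X$, with law depending only on $\alpha$, and there are random integers $K_k$, independent of the maps, such that $K_k/k\to1$ in probability and $\hat M^\circ_{K_k}$ at scale $m_k$ converges in distribution to $\mathcal B$. For $\alpha\ge3/2$ we may take $\mathcal B=\mathcal D$.*

*Proof. Case $\alpha<3/2$.* By Lemmas 4.3 and 4.4, in any limit coupling the perimeter of the core divided by $b_n$ converges to some $\Delta>0$, and the core converges to $\mathcal D|_F$. By Lemma 4.4(ii) and (2.2), $F$, $\Delta$ and $\lambda$ are measurable functions of $\mathcal D$ which do not depend on the subsequence. So this convergence holds in distribution along the full sequence, jointly with that of $M_n^\circ$.

The element $\mathcal D|_F$ is regular. Indeed, $\gamma$ identifies the ends of each gap of $F$, and by Proposition 4.1(c) and Lemma 4.4(ii) it identifies no other points of $F$. Also $t_0$ lies in $F$ and is not the end of a gap, since the minimum is unique. Let $\mathcal C$ be $\mathcal D|_F$ with distances divided by $\Delta^{\beta/2}$ and mass by $\Delta^{\alpha\beta}$.

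Let $\pi_n(j)$ be the expected number of components of $M_n$ of perimeter $2j$. Let $\Phi$ be bounded and continuous on $(0,\infty)\times\mathbb X$, with support in a compact set of first coordinates. Viewing each component of perimeter $2j$ at scale $m_j$, we have

$$\sum_j\pi_n(j)\,\mathbb E\Big[\Phi\Big(\frac{2j}{b_n},\hat M_j^\circ\Big)\Big]=\mathbb E\Big[\sum_{H}\frac1{|H|}\sum_{x\in H}\Phi\Big(\frac{\mathrm{perimeter}(H)}{b_n},(H,x)\Big)\Big],\tag{4.3}$$

where $H$ runs over the components.

The number of contributing components has a bounded second moment. This is because the cycle lemma and the local limit theorem bound the expected number of pairs of vertices of outdegree at least $\varepsilon b_n$ by $Cn^2\nu([\varepsilon b_n,\infty))^2$. By Lemma 4.4(iii), we may thus cut off small values of $|H|/|M_n|$ with an arbitrarily small error. We may also discard the boundary vertices, since $b_n=o(n^\alpha)$.

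What remains is the expectation of $\Phi$ at the core, weighted by $|M_n|/|\mathrm{core}|$. So the measures in (4.3) converge to the law of $(\Delta,\mathcal C)$ weighted by the inverse of the mass fraction of $\mathcal D|_F$. This measure is non-zero, is locally finite in $\Delta$, and depends only on $\alpha$.

Disintegrate it with respect to $\Delta$, and apply the differentiation theorem for measures to a countable convergence-determining class. We obtain $x_0>0$ such that the conditional law of $\mathcal C$ given $|\Delta-x_0|<\eta$ converges as $\eta\to0$ to a law carried by regular elements. Let $\mathcal B$ have this law. Given $k$, choose $n$ with $x_0b_n\sim2k$, and sample $K_k$ proportionally to $\pi_n$ on $\{j:|2j/b_n-x_0|<\eta_k\}$. The claim holds for a suitable sequence $\eta_k$ tending slowly to zero.

*Case $\alpha\ge3/2$.* Fix $\eta>0$. Sample $K$ from $[k,(1+\eta)k]$ with probabilities $\nu(2j)/(jZ_k)$, where $Z_k$ normalizes. At the $2K$ boundary corners of $\hat M_K$, attach independent copies of $M_\zeta$. Then choose a new root uniformly on the boundary.

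The half-perimeter is $K+\zeta_1+\dots+\zeta_{2K}$. By the weak law of large numbers, in its truncated form when $\alpha=3/2$, this is $(1+o(1))m_K$ in probability, and the partial sums are asymptotically linear. In particular, the largest attached map has a vanishing fraction of the perimeter.

A map has at most one component whose attached maps all have less than half of the perimeter. On the event that $\hat M_K$ is such a component, a given map $\mathfrak m$ of perimeter $2n$ is thus produced with probability either $0$ or $w(\mathfrak m)r^n/(nZ_kW(r))$. Proposition 3.1 gives

$$Z_k\sim\sum_{m_k\le n\le(1+\eta)m_k}\frac{\mathbb P(\zeta=n)}n.$$

Hence our map is at vanishing total variation distance from a mixture of the maps $M_n$. With a uniform marked vertex, it converges to $\mathcal D$.

With high probability the marked vertex is not in an attached map, for otherwise the complementary arc would be a pocket filling almost the whole circle. So the core is $\hat M_K$, and Lemma 4.3 applies with $F=\mathbb T$ and $\lambda(t)=t$. The law of $\mathcal D$ is invariant under rotations of time. Thus $\hat M^\circ_K$ at scale $m_K$ converges to $\mathcal D$. Finally, let $\eta$ tend slowly to zero. ∎

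## 5 Invariance principle

**Theorem 5.1.** *For every $\alpha\in(1,2)$, the map $\hat M_k^\circ$ at scale $m_k$ converges in distribution in $\mathbb X$ to $\mathcal B$. In particular, $\hat M_k$ converges in the Gromov–Hausdorff–Prokhorov sense, and its boundary converges uniformly to a simple closed curve.*

We begin with some estimates. A *Dyck code* is a code, possibly empty, whose walk goes from $0$ to $0$ and stays non-negative. Stop a simple random walk just before it hits $-1$, put independent Boltzmann mobiles on its down steps, and delete all maximal pockets. The result is a Dyck code without pockets. Since a pocket may be reinserted at each of its $2J+1$ times, its law is

$$\hat{\mathbb P}(\mathbf e)=\tfrac12W(r)\,\hat r^{J(\mathbf e)}\,w(\mathbf e).\tag{5.1}$$

Let $\varphi$ be the characteristic function of $J$ under $\hat{\mathbb P}$.

**Lemma 5.2.** *For $x\ge1$ and large $k$,*

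$$\hat{\mathbb P}(\|\mathbf e\|>x)\le\frac Cx,\qquad\hat{\mathbb E}\Big[1\wedge\Big(\frac V{m_k^\alpha}+\frac Jk\Big)\Big]\le\frac C{\sqrt{m_k}},$$

*and $1-|\varphi(t)|\ge c|kt|^{1/3}/\sqrt{m_k}$ for $1/k\le|t|\le\pi$.*

*Proof.* Let $N$ be the number of mobiles before deletion. Then $\mathbb P(N>x^2)\le C/x$ and $\mathbb E[N\wedge x^2]\le Cx$. The walk exceeds $x/2$ with probability at most $C/x$. A union bound and (M1) give the estimates for $\|\mathbf e\|$ and $V$.

Reinserting the pockets shows that

$$g(s)\,\hat{\mathbb E}\big[(sg(s)^2)^J\big]=\mathbb E[s^N]=\frac{1-\sqrt{1-s}}s.$$

By (3.1), $1-sg(s)^2$ is regularly varying in $1-s$ with index $\kappa=\min(1,\alpha-1/2)>1/2$. It is of order $1/k$ at $s=1-1/m_k$. Also $1-g(s)=o(\sqrt{1-s})$. Karamata's theorem shows that $\hat{\mathbb P}(J>k)$ is of order $m_k^{-1/2}$ and regularly varying with index $-1/(2\kappa)\in(-1,-1/2]$. This gives the estimate for $J$.

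It also shows that $1-|\varphi(t)|$ is of order $\hat{\mathbb P}(J>1/|t|)$ near zero. The values $J=0$ and $J=1$ both have positive probability, so $|\varphi(t)|<1$ for $0<|t|\le\pi$. Potter's bounds complete the proof. ∎

*Proof of Theorem 5.1.* We couple $\hat M_k^\circ$ with $\hat M^\circ_{K_k}$. Fix $0<\delta<\varepsilon<1$, and set $m=m_k$ and $h=\lceil\delta\sqrt m\rceil$. Note that $h=o(k)$.

*Step 1, a product decomposition:* Normalize a cyclic code so that the minimum of its walk is zero. A *top* is a maximal arc on which the walk is at least $h$. Decompose the complementary arc at the first passage times down to zero, and then at the last passage times up to $h$. Read from the start of the top $\mathbf e$, the code becomes

$$\mathbf e\ \mathsf D\,\mathbf f_1\,\mathsf D\,\mathbf f_2\cdots\mathsf D\,\mathbf f_h\,\mathsf U\,\mathbf f_{h+1}\,\mathsf U\cdots\mathbf f_{2h-1}\,\mathsf U.$$

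Here $\mathbf e$ and the $\mathbf f_i$ are shifted Dyck codes, each $\mathsf U$ is an up step, and the $h$ down steps $\mathsf D$ carry mobiles $\theta_1,\dots,\theta_h$. We call everything after $\mathbf e$ the *collar*. Its *pieces* are the $\mathbf f_i$ and the $\theta_i$.

A pocket containing one of the displayed steps $\mathsf D$ or $\mathsf U$ must contain $\mathbf e$. This is impossible if $\mathbf e$ has depth at least $h$. In that case the cyclic code has no pocket if and only if none of $\mathbf e,\mathbf f_1,\dots,\mathbf f_{2h-1}$ has one. For such a code $\mathbf c$ with $2j$ steps, (5.1) and $4rR=1$ give

$$\hat r^{\,j}w(\mathbf c)=\hat{\mathbb P}(\mathbf e)\prod_{i=1}^{2h-1}\hat{\mathbb P}(\mathbf f_i)\prod_{i=1}^h\frac{w(\theta_i)}R.\tag{5.2}$$

*Step 2, selecting small collars:* Call a top *admissible* if its depth exceeds $2\varepsilon\sqrt m$ and $V(\mathbf e)\ge\varepsilon m^\alpha$. For a piece $\mathbf f$, put

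$$\psi(\mathbf f)=\mathbf 1_{\{\|\mathbf f\|\le\varepsilon\sqrt m\}}\exp\Big(-\frac{2V(\mathbf f)}{\varepsilon m^\alpha}-\frac{J(\mathbf f)}{\varepsilon k}\Big).$$

At most one admissible top has $\psi>0$ on all pieces of its collar. Indeed, any other top lies in one of these pieces and so has depth at most $2\varepsilon\sqrt m$. If there is such a top, define

$$\chi(\mathbf c)=\frac{V(\mathbf c)+1}{V(\mathbf e)+1}\prod_{\text{pieces }\mathbf f}\psi(\mathbf f).$$

Otherwise set $\chi=0$. The first factor is at most $\exp(\sum V(\mathbf f)/(\varepsilon m^\alpha))$. Hence $0\le\chi\le1$. Moreover, $\chi\ge1/e$ implies that

$$\sum V(\mathbf f)\le\varepsilon m^\alpha,\qquad\sum J(\mathbf f)\le\varepsilon k,\qquad\max\|\mathbf f\|\le\varepsilon\sqrt m.\tag{5.3}$$

We claim that

$$\lim_{\varepsilon\to0}\liminf_{\delta\to0}\liminf_{k\to\infty}\mathbb E[\chi(\hat M^\circ_{K_k})]=1.\tag{5.4}$$

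Assume that the convergence in Proposition 4.5 is almost sure. The function $\ell$ of $\mathcal B$ has a unique minimum. So, for small $\delta$, one top contains the complement of any given neighbourhood of its location. The fibre there is a point without mass. Hence the rescaled length, volume and label range of the collar vanish as $k\to\infty$ and then $\delta\to0$. The rescaled depth and volume of the top tend to $\min\ell$ and to the mass of $\mathcal B$, which are positive. This proves (5.4).

*Step 3, the law of the top varies slowly with the perimeter:* In this step constants may depend on $\varepsilon$ and $\delta$. Keeping the parameters of $\chi$ fixed, let

$$Q_j(\mathbf e)=\mathbb E[\chi(\hat M_j^\circ);\text{ the selected top is }\mathbf e].$$

A code $\mathbf c$ has probability $w(\mathbf c)/(\hat W_j(V(\mathbf c)+1))$ under the law of $\hat M_j^\circ$. The root has $2j$ possible positions relative to the top. By (5.2), for admissible $\mathbf e$,

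$$Q_j(\mathbf e)=a_j\,\frac{\hat{\mathbb P}(\mathbf e)}{V(\mathbf e)+1}\,p\big(j-h-J(\mathbf e)\big),\qquad a_j=\frac{2j}{W(r)\nu(2j)}.\tag{5.5}$$

Here $p(i)=\mathbb E[\prod\psi(\mathbf f);\ \sum J(\mathbf f)=i]$, for $2h-1$ independent pieces of law $\hat{\mathbb P}$ and $h$ independent Boltzmann mobiles.

Lemma 5.2 gives $\hat{\mathbb E}[1-\psi]\le C/\sqrt m$. So the Fourier transform of $p$ is bounded on $[-\pi,\pi]$ by

$$\big(|\varphi(t)|+C/\sqrt m\big)^{2h-1}\le C\exp(-c|kt|^{1/3}).$$

Fourier inversion yields

$$p(i)\le C/k,\qquad|p(i)-p(i')|\le C|i-i'|/k^2.$$

By Lemma 5.2, the sum of $\hat{\mathbb P}(\mathbf e)/(V(\mathbf e)+1)$ over admissible tops is at most $Cm^{-\alpha-1/2}$. By Proposition 3.1, $a_k\le Ckm^{\alpha+1/2}$. Therefore

$$\sum_{\mathbf e}|Q_j(\mathbf e)-Q_k(\mathbf e)|\le C\Big(\Big|\frac{a_j}{a_k}-1\Big|+\frac{|j-k|}k\Big).$$

By Proposition 3.1 again, this tends to zero when $j/k\to1$. So the total variation distance between $Q_k$ and $\mathbb E[Q_{K_k}]$ tends to zero.

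*Step 4, the coupling:* Let $\eta>0$. By (5.4), we may choose $\delta<\varepsilon<\eta$ such that $\mathbb E[Q_{K_k}]$ eventually has mass at least $1-\eta$. By Step 3, $Q_k$ has mass at least $1-\eta-o(1)$.

We have $|\chi-\mathbf 1_{\{\chi\ge1/e\}}|\le1-\chi$. So $\hat M_k^\circ$ and $\hat M^\circ_{K_k}$ can be coupled to have the same top and to both satisfy (5.3), with probability at least $1-4\eta-o(1)$. Their roots are uniform relative to the top, and we place them at the same fraction of the perimeter, up to rounding. By Lemma 3.2, the maps are then at distance at most $C\eta+o(1)$ in $\mathbb X$, where $C$ depends only on $\mathbf q$. Since $\eta$ is arbitrary, the theorem follows from Proposition 4.5. ∎

## 6 The stable disk as a decorated stable tree

Root $\mathcal B$ at $\gamma(0)$. Take as its gluing measure the image of Lebesgue measure under $\gamma$, and as its mass measure the first marginal of $\mu$.

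**Theorem 6.1.** *Let $1<\alpha<3/2$. Let $\mathcal T_\beta^{\mathrm{dec}}$ be the $\beta$-stable tree decorated by $\mathcal B$, with distance exponent $\beta/2$ and mass exponent $\alpha\beta$. Then $\mathcal T_\beta^{\mathrm{dec}}$ is almost surely compact, and*

$$\Big(M_n,\ \frac{d_{\mathrm{gr}}}{\sqrt{2n}},\ \frac{\mathfrak s}{(2n)^\alpha}\sum_{x\in M_n}\delta_x\Big)\ \xrightarrow{\ d\ }\ \mathcal T_\beta^{\mathrm{dec}}$$

*in the Gromov–Hausdorff–Prokhorov sense.*

*Proof.* By Proposition 4.1 we only have to identify $\mathcal D$. For this reason the moment conditions of [SSS] are not needed. We work in a limit coupling.

*Step 1, large components:* Given $T_n$, the components are independent. By Theorem 5.1 and the choice of $c_*$, the component of $v_n$ converges at scale $n$ to a copy of $\mathcal B$ with distances multiplied by $\Delta_v^{\beta/2}$ and mass by $\Delta_v^{\alpha\beta}$. These copies are independent, and independent of $X$.

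The law of $T_n$ is invariant under permutations of siblings. Given the unordered tree and its components, the children of each vertex are thus assigned to the boundary corners of its component by independent uniform bijections. As in [SSS, Section 3.2], any finite collection of attachment points converges to independent samples from the gluing measures. So the limiting components, their genealogy and their attachment points have the joint law used to define $\mathcal T^{\mathrm{dec}}_\beta$.

*Step 2, small components do not contribute to distances:* Fix a large vertex $v_n$ by the rank of its outdegree. The distance from $x_0$ to the root of its component is the sum of the distances crossed in the components of its ancestors. We show that its limit is the sum of the limiting contributions of the large ancestors.

This statement does not involve $v_*$. By Lemma 4.4(iii), the conditional probability that $v_*$ falls inside this component has a positive limit. It is therefore enough to prove the statement on the event that the component is the core.

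On this event, the roots of the components along the ancestral line separate $x_0$ from $v_*$. So the labels are non-increasing along this line, and each decrement is the distance crossed in one component. In the limit, $\ell$ is non-increasing on $A_v$.

The function $\ell$ is Hölder continuous of every order below $1/2$. By (X3), $\ell(A_v)$ has Hausdorff dimension at most

$$2(1-1/\beta)=3-2\alpha<1.$$

Hence it has Lebesgue measure zero, and $\ell(0)-\ell(v)$ is the sum of the decrements of $\ell$ across the gaps of $A_v$. By (X3), each of these is the contribution of a large ancestor.

*Step 3, identification:* Consider points in the components of two large vertices. By (X2), the last common ancestor of these vertices is large. By Step 2, the other small components on the path between them contribute nothing in the limit. So the union of the limiting components in $\mathcal D$ is isometric to the union of the decorations in $\mathcal T^{\mathrm{dec}}_\beta$.

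Since $v_*$ is uniform, Lemma 4.4(i) shows that the mass measure of $\mathcal D$ is the sum of the measures of these components. It has full support by Proposition 4.1(a), so their union is dense. As $\mathcal D$ is compact, it is the completion of this union. ∎

## A Appendix

*Proof of Proposition 3.1.* Put $a=\alpha+1/2$ and

$$G(z)=\sum_{n\ge0}\mathbb P(\zeta=n)z^{-2n-1},\qquad H(y)=\sum_{k\ge0}\nu(2k)y^{2k-1}.$$

By (3.1), $G(z)=W(r)^{-1}\int_0^1(z^2-R_u/R)^{-1/2}du$. This is the Stieltjes transform of a positive measure on $[-1,1]$, so it is analytic off this interval. Equation (3.2) says that $H(G(z))=z$ for $z>1$. This is the known relation between simple boundaries and free cumulants [BGF].

In particular $H$ decreases on $(0,1)$, so $\sum(2k-1)\nu(2k)=H'(1-)\le0$. Equality holds if $\alpha<3/2$, since then $G'(1+)=-\infty$.

*Step 1, continuation across the unit circle:* Let $y=\rho e^{i\vartheta}$ with $0<\rho\le1$ and $0<\vartheta<\pi$. We have $|\sin j\vartheta|<j\sin\vartheta$ for $j\ge2$, and $\nu(2k)>0$ for large $k$. Hence

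$$\operatorname{Im}H(y)<\frac{\sin\vartheta}\rho\sum_{k\ge0}(2k-1)\nu(2k)\le0.$$

By symmetry, $H$ maps $\{0<|y|\le1\}\setminus\{\pm1\}$ into $\mathbb C\setminus[-1,1]$. By continuation, $G(H(y))=y$ on this set. The derivative $H'$ is continuous up to the unit circle, so $G'(H(y))\ne0$. The inverse function theorem extends $H$ analytically across every point of the circle other than $\pm1$.

*Step 2, the singularity:* By (3.1), as $t\downarrow0$,

$$G''(1+t)\sim At^{a-3},\qquad A=2^{a-1}c_\zeta\Gamma(3-a).$$

In a sector $|\arg t|\le\pi-\varepsilon$, the Stieltjes representation gives $|G''(1+t)|\le C_\varepsilon G''(1+|t|)$. By Vitali's theorem, the equivalence holds uniformly in each such sector. Integrating, we find

$$-G'(1+t)\sim\begin{cases}At^{a-2}/(2-a)&\text{if }a<2,\\ A\log(1/t)&\text{if }a=2,\\ 1+2\mathbb E[\zeta]&\text{if }a>2,\end{cases}\qquad 1-G(1+t)\sim-\frac{tG'(1+t)}\kappa,$$

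where $\kappa=\min(1,a-1)>1/2$.

So the derivative of $\xi\mapsto\log(1-G(1+e^\xi))$ tends to $\kappa$ as $\operatorname{Re}\xi\to-\infty$, uniformly for $|\operatorname{Im}\xi|\le\pi-\varepsilon$. This function is thus injective on a half-strip. For small $\varepsilon$, its image contains a half-strip of half-width greater than $\pi/2$. Hence $H$ extends near $1$ to a sector $|\arg(1-y)|<\pi/2+\varepsilon'$. There, $H''=-G''/(G')^3$ gives

$$H''(y)\sim\begin{cases}c\,(1-y)^{\beta-2}&\text{if }a<2,\\ \big(A(1-y)\log^2(1-y)\big)^{-1}&\text{if }a=2,\\ A\,c_*^{-a}(1-y)^{a-3}&\text{if }a>2.\end{cases}$$

*Step 3, coefficients:* The function $H$ is odd. Remove its pole at zero, and apply singularity analysis to $H''$ at $\pm1$ [FS, Theorem VI.5]. In the three cases, $\nu(2k)$ is asymptotic to

$$ck^{-1-\beta},\qquad\frac1{4c_\zeta k^2\log^2k},\qquad c_\zeta(c_*k)^{-a},$$

respectively. Since $a\beta=1+\beta$, these are the stated equivalences. ∎
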